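\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{pf}
{\medskip\noindent {\it Proof --- \ }}
{\hfill\nobreak $\Box$ \par\bigbreak}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\baselineskip 14pt

\title[Multiplicities in hyperbolic length spectra]{Traces, divisors and multiplicities in hyperbolic length spectra}
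\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The closed geodesics of a hyperbolic surface have long been known to share their lengths. Let $m(\ell)$ be the number of closed geodesics of length exactly $\ell$ on a given surface of finite area. Using trace identities of Horowitz (\cite{Hor}), Randol proved that $m(\ell)$ is unbounded on every closed surface (\cite{Ran2}, see also \cite[\S3.7]{Bus}). On an arithmetic surface it reaches the size $e^{\ell/2}/\ell$ (\cite{AS}, \cite{LS}). It is exponentially large along a sequence of lengths on some non-arithmetic surfaces as well, as predicted by Bogomolny and Schmit (\cite{BS}) and proved in \cite{BCDT}. The aim of this paper is to bound $m(\ell)$ from above on {\it every} surface.

As far as we know, the best general bound available is a by-product of the prime geodesic theorem. The main terms of that theorem are continuous in $\ell$, so $m(\ell)$ is bounded in terms of its error term. The results of Selberg, Huber, Hejhal, Randol and Sarnak (see \cite{Ran1}, \cite{Sar1}) give in this way
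$$m(\ell)=O\big(e^{(3/4+\eps)\ell}\big).$$
For a general surface the exponent $3/4$ of the error term has not been lowered since then.\footnote{See the introduction of \cite{AR}. Better error terms are known for congruence groups, but for those groups $m(\ell)$ is anyway controlled by class numbers.} It is expected to be $1/2$, and the arithmetic surfaces show that no smaller exponent is possible for $m(\ell)$. For hyperbolic $3$-manifolds, the same reasoning gives the exponent $5/3$ (\cite{Sar2}, see also \cite{DM}), while the arithmetic examples reach the exponent $1$ (\cite{Mkf}).

Our main result (Theorem~\ref{main}) replaces $3/4$ by $2/3$, and $5/3$ by $4/3$. Precisely, on any hyperbolic surface of finite area ($n=2$), and on any orientable hyperbolic $3$-manifold of finite volume ($n=3$), we prove that
$$m(\ell)\ \leq\ \exp\Big(\frac{2}{3}(n-1)\ell+O\Big(\frac{\ell}{\log \ell}\Big)\Big).$$
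Orbifolds are allowed, and the traces may be transcendental. We do not reach the expected exponent $(n-1)/2$, and we say nothing about the error term itself.

The proof uses no spectral theory, and it applies just as well to the geodesics which stay in a compact invariant set of the geodesic flow. If this set has topological entropy $h$, the number of those of length $\ell$ is $O(e^{(2h/3+\eps)\ell})$ (Theorem~\ref{entropy}). In particular, we obtain the exponent $2\delta/3$ for a convex cocompact group whose limit set has dimension $\delta$. For convex cocompact surfaces, Naud's prime geodesic theorems give some exponent less than $\delta$ (\cite{Nau1}), and the exponent $\delta/2+1/4$ when $\delta>1/2$ (\cite{Nau2}).

Here is the idea, in the case of a closed surface. If there are many more than $e^{2\ell/3}$ geodesics of length $\ell$, then many pairs of them run side by side during two thirds of their length. Such a pair is represented by two matrices $g$ and $wg$ with the same trace, where $w$ belongs to a set of about $e^{2\ell/3}$ elements. Now in a basis which diagonalizes $w$, the two traces determine the diagonal entries of $g$ and the {\it product} of its two other entries. When all those entries are algebraic integers, the divisor bound leaves only $e^{o(\ell)}$ choices for $g$. So there cannot be that many pairs.

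Several of the ingredients are classical. The count of pairs is the one of Erd\H os (\cite{Erd}) and of K\H ov\'ari, S\'os and Tur\'an (\cite{KST}). The closest precedent for the use of divisors is Linnik's basic lemma (see \cite{ELMV}), which bounds the number of close pairs of geodesics of the same discriminant on the modular surface. That lemma sorts the pairs according to an integer which takes few values, a feature of arithmetic groups. We sort them according to the group element $w$, so that arithmetic is only asked for a factor $e^{o(\ell)}$. Any number field can provide such a factor, and this is why the argument extends to all surfaces.

\bigskip

The first section is purely arithmetic. We bound the number of matrices $g$ of bounded height for which $\tr g$ and $\tr wg$ are prescribed. In the second section we replace a geometrically finite group by isomorphic groups with algebraic entries, without losing the equalities between lengths, and we compare heights with hyperbolic distances. These two sections are independent of each other. They are combined in the third one, where we count the products $ab$ of a given length when $a$ and $b$ run in two arbitrary finite sets. The fourth section contains the precise statements of the main results and their proofs.

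\section{Divisors and matrices with prescribed traces}\label{arith}

\subsection{Introduction}

Let $w$ be a diagonal matrix of $\SL_2$ with distinct eigenvalues. For any other matrix of $\SL_2$, the product of the two off-diagonal entries is a function of traces. This observation underlies Wiles' pseudo-representations (\cite{Wil}), and such products generate the reducibility ideals of Bella\"\i che and Chenevier (\cite[\S1.5]{BC}). In this section we use it to count: if the product is not zero, a matrix is determined by its traces together with a factorization of this product. As the eigenvalues of $w$ generate a field which varies with $w$, we need a divisor bound which is uniform in the field.

\subsection{A uniform divisor bound}

\subsubsection{Heights}
We denote by $\hgt$ the absolute logarithmic Weil height on $\Qb$ (see \cite[\S\S1.5--1.6]{BG}). If $x$ lies in a number field $L$, then
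$$\hgt(x)=\sum_v \frac{[L_v:\Q_v]}{[L:\Q]}\log\max(1,|x|_v),$$
where $v$ runs over the places of $L$ and $|\cdot|_v$ extends one of the usual absolute values of $\Q$. We have $\hgt(x^{-1})=\hgt(x)$, and both $\hgt(xy)$ and $\hgt(x+y)$ are at most $\hgt(x)+\hgt(y)+\log 2$. The roots of $X^2-sX+1$ have height at most $\hgt(s)+\log 2$. By Northcott's theorem, there are finitely many algebraic numbers of bounded degree and bounded height. The height of a matrix is by definition the largest height of its entries.

\subsubsection{The bound}

\begin{lemma}\label{divisors}
Let $d,N\geq 1$ be integers. There is a constant $C=C(d,N)$ with the following property. Let $L$ be a number field of degree at most $d$, let $H\geq 3$, and let $\Delta$ be a nonzero element of $\OO_L[1/N]$ of height at most $H$. Then $\Delta$ has at most $\exp(CH/\log H)$ divisors of height at most $H$ in the ring $\OO_L[1/N]$.
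\end{lemma}

\begin{pf}
Let $\mathfrak d$ be the ideal of $\OO_L$ prime to $N$ which generates $\Delta\OO_L[1/N]$, and let $D$ be its norm. We have
$$D=\prod_{v\nmid N\infty}|\Delta|_v^{-[L_v:\Q_v]}\leq e^{d\hgt(\Delta^{-1})}\leq e^{dH}.$$
Above a rational prime $p$ there are at most $d$ primes of $L$, and each of them occurs in $\mathfrak d$ with an exponent at most $v_p(D)$. Hence $\mathfrak d$ has at most $\tau(D)^d$ ideal divisors, where $\tau(D)$ is the number of positive divisors of $D$. By Wigert's bound (\cite[Thm.~317]{HW}), we have $\tau(D)\leq\exp(O(H/\log H))$. So there are at most $\exp(O(H/\log H))$ possibilities for the ideal $\alpha\OO_L[1/N]$ when $\alpha$ divides $\Delta$.

Let $S$ be the set of places of $L$ dividing $N\infty$. Its cardinality is at most some $s=s(d,N)$. If $\alpha\neq 0$ has height at most $H$, then $|\log|\alpha|_v|\leq dH$ for each $v$, so the vector $(\lfloor\log|\alpha|_v\rfloor)_{v\in S}$ takes at most $(2dH+2)^s$ values. If $\alpha$ and $\alpha'$ give the same ideal and the same vector, then $|\alpha/\alpha'|_v$ is equal to $1$ outside $S$ and is at most $e$ on $S$. Thus $\hgt(\alpha/\alpha')\leq s$. By Northcott's theorem, $\alpha/\alpha'$ lies in a finite set which depends only on $d$ and $N$.
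\end{pf}

\subsection{Matrices with two prescribed traces}

\begin{prop}\label{twotraces}
Let $K$ be a number field, $N\geq 1$ an integer, and $\OO=\OO_K[1/N]$. There is a constant $C=C(K,N)$ with the following property. Let $H\geq 3$, let $w\in\SL_2(\OO)$ be of height at most $H$ with $\tr w\neq\pm2$, and let $t,t'\in \OO$. Then there are at most $\exp(CH/\log H)$ matrices $g\in\SL_2(\OO)$ of height at most $H$ such that
\begin{itemize}
\item[(i)] $\tr g=t$ and $\tr wg=t'$,
\item[(ii)] $g$ and $w$ have no common eigenvector over $\Qb$.
\end{itemize}
\end{prop}

\begin{pf}
Let $\omega\neq\omega^{-1}$ be the eigenvalues of $w$, and set $L=K(\omega)$. They belong to $\OO_L[1/N]$ and have height $O(H)$. Let $P$ be the matrix whose first column is a nonzero column of $w-\omega^{-1}$, and whose second column is a nonzero column of $w-\omega$. Then $P$ has entries in $\OO_L[1/N]$ and height $O(H)$, its determinant $\pi$ is not zero, and $P^{-1}wP=\mathrm{diag}(\omega,\omega^{-1})$.

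For $g$ as in the statement, write
$$P^{-1}gP=\begin{pmatrix} a&b\\ c&d\end{pmatrix}.$$
Condition (i) reads $a+d=t$ and $\omega a+\omega^{-1}d=t'$. Hence $a$ and $d$ do not depend on $g$, and neither does $bc=ad-1$. By (ii) this product is not zero, so $g$ is determined by $b$.

The matrix $\pi P^{-1}gP$ has entries in $\OO_L[1/N]$ and height $O(H)$. Therefore $\pi b$ is a divisor of height $O(H)$ of the element $\Delta=(\pi b)(\pi c)$, which is nonzero, of height $O(H)$, and independent of $g$. As $[L:\Q]\leq 2[K:\Q]$, we conclude by Lemma~\ref{divisors}.
\end{pf}

\section{Algebraic models of geometrically finite groups}\label{models}

\subsection{Introduction}

The holonomy of a hyperbolic surface has in general transcendental traces, so Section~\ref{arith} does not apply to it directly. We show here that it may be moved to an algebraic point in such a way that geodesics of equal lengths keep equal lengths. In dimension $3$ a length involves an eigenvalue together with its complex conjugate. To treat all cases at once, we move the holonomy and its complex conjugate as a pair. We then check that heights grow at most linearly with the hyperbolic displacement. This is obvious for a cocompact group, but it needs an argument in the presence of cusps.

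\subsection{Notations and recollections}\label{notations}

\subsubsection{Lengths}
The group $\SL_2(\C)$ acts on the hyperbolic space $\HH^3$, whose distance we denote by $d$. An element $\gamma$ is {\it loxodromic} if $\tr\gamma\notin[-2,2]$. We then denote by $\lambda(\gamma)$ its eigenvalue of modulus $>1$. It translates its axis by the {\it length}
$$\ell(\gamma)=2\log|\lambda(\gamma)|.$$
In a discrete group, two loxodromic elements with one common eigenline have both eigenlines in common (\cite[Thm.~5.1.2]{Bea}).

\subsubsection{The group $\Gamma$}\label{thegroup}
In the rest of the paper, $\Gamma$ is a discrete subgroup of $\SL_2(\C)$ containing $-1$, which is non-elementary and geometrically finite. All constants may depend on $\Gamma$. This group is finitely generated, so by Selberg's lemma we may fix a torsion free subgroup $\Gamma'$ of finite index. It embeds in $\PSL_2(\C)$.

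Let $\CC\subset \HH^3$ be the convex hull of the limit set. We shall use the following standard description of geometrical finiteness (see \cite{Bow}). There is a $\Gamma'$-invariant family of pairwise disjoint open horoballs, possibly empty, centered at the parabolic fixed points, such that:
\begin{itemize}
\item[(a)] they form finitely many $\Gamma'$-orbits, and the stabilizer in $\Gamma'$ of each of them is a parabolic group isomorphic to $\Z$ or $\Z^2$,
\item[(b)] $\Gamma'$ acts cocompactly on the complement $\CC_0$ of their union in $\CC$.
\end{itemize}
The word {\it horoball} will always mean a member of this family. As they are disjoint, only finitely many of them meet a given bounded set. We fix a point $o\in\CC_0$, and a number $r$ such that every point of $\CC_0$ is at distance at most $r$ from $\Gamma'o$. For $\gamma\in\Gamma$ we set
$$|\gamma|=d(o,\gamma o).$$

\subsubsection{Stability}
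We shall need the following theorem. It is due to Marden (\cite[\S9]{Mar}) when the covolume is infinite. When the covolume is finite, it is the local rigidity theorem of Calabi--Weil and Garland--Raghunathan (\cite{Wei}, \cite{GR}).

\begin{theorem}\label{stability}
Let $G\subset\PSL_2(\C)$ be a torsion free, non-elementary, geometrically finite discrete group. Any homomorphism $G\rightarrow\PSL_2(\C)$ which is close enough to the inclusion, and which sends parabolic elements to parabolic elements, is the conjugation by a quasiconformal homeomorphism of the sphere. In particular it is injective, it has a discrete image, and it sends loxodromic elements to loxodromic elements.
\end{theorem}

In this statement, it is enough to ask that the parabolic elements keep the trace $\pm 2$. Indeed, there are finitely many cusp groups up to conjugation. Near the inclusion, a basis of such a group is sent to commuting parabolic elements whose translation vectors are still linearly independent over $\R$. So no parabolic element is sent to the identity.

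\subsection{Specialization to a number field}

\begin{prop}\label{special}
There are a number field $K\subset\C$, an even integer $N\geq 2$, and two homomorphisms $\rho_1,\rho_2:\Gamma\rightarrow\SL_2(\OO_K[1/N])$ such that:
\begin{itemize}
\item[(i)] each $\rho_i$ is injective, and its image is discrete in $\SL_2(\C)$,
\item[(ii)] each $\rho_i$ sends loxodromic elements to loxodromic elements, and parabolic elements to elements of trace $\pm2$,
\item[(iii)] for $\gamma\in\Gamma$ loxodromic, the product $\lambda(\rho_1(\gamma))\lambda(\rho_2(\gamma))$ depends only on $\ell(\gamma)$.
\end{itemize}
\end{prop}

\begin{pf}
Consider the affine variety $\Hom(\Gamma,\SL_2)^2$ over $\Qb$. Let $x_0$ be its complex point given by the inclusion of $\Gamma$ and by the complex conjugate of this inclusion. Let $V$ be the smallest closed subvariety defined over $\Qb$ which contains $x_0$. It is irreducible, and by definition
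\begin{equation}\label{generic}
\text{an element of $\Qb[V]$ which vanishes at $x_0$ is zero.}
\end{equation}
In particular, $x_0$ is a smooth point of $V$. Moreover, for any $(\rho_1,\rho_2)\in V(\C)$, both $\rho_i$ send $-1$ to $-1$ and parabolic elements to elements of trace $\pm 2$.

Apply Theorem~\ref{stability} to $\Gamma'$ and to its complex conjugate. We get a connected open neighborhood $U$ of $x_0$ in the smooth locus of $V(\C)$, such that the conclusion of that theorem holds for the restrictions of $\rho_1$ and $\rho_2$ to $\Gamma'$ whenever $(\rho_1,\rho_2)\in U$. As $\Gamma'$ has finite index, each $\rho_i(\Gamma)$ is then discrete, and (ii) holds. The kernel of $\rho_i$ is a finite normal subgroup of $\Gamma$. If it were not contained in $\{\pm1\}$, its fixed locus in $\HH^3$ would be a point or a line stable by $\Gamma$, and $\Gamma$ would be elementary. As $\rho_i(-1)=-1$, this kernel is trivial. So every point of $U$ satisfies (i) and (ii).

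We claim that every point of $U$ satisfies (iii) as well. For $\gamma$ loxodromic, the function $\lambda(\rho_i(\gamma))$ is holomorphic on $U$ by (ii), and it is integral over $\Qb[V]$. Let $\gamma$ and $\gamma'$ have the same length, and consider the holomorphic function
$$\varphi=\lambda(\rho_1(\gamma))\lambda(\rho_2(\gamma))-\lambda(\rho_1(\gamma'))\lambda(\rho_2(\gamma')).$$
It satisfies on $U$ an equation $\varphi^k+a_{k-1}\varphi^{k-1}+\dots+a_0=0$ with $a_j\in\Qb[V]$, which we take of minimal degree. We have $\varphi(x_0)=e^{\ell(\gamma)}-e^{\ell(\gamma')}=0$, so $a_0=0$ by (\ref{generic}). The holomorphic functions on $U$ form a domain, hence the minimality of $k$ forces $\varphi=0$. This proves the claim.

Finally, $U$ contains a point of $V(\Qb)$. Indeed, we may choose local coordinates at $x_0$ among the elements of $\Qb[V]$, and any point near $x_0$ where these coordinates are algebraic is algebraic. As $\Gamma$ is finitely generated, the two corresponding homomorphisms take values in some $\SL_2(\OO_K[1/N])$, and we may replace $N$ by $2N$.
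\end{pf}

We fix from now on $K$, $N$, $\rho_1$ and $\rho_2$ as above, and we set $\OO=\OO_K[1/N]$.

\subsection{Heights and displacement}

The proof of the next result cuts a geodesic according to its excursions in the cusps, in the manner of Floyd (\cite{Flo}).

\begin{prop}\label{heights}
For $i=1,2$ and $\gamma\in\Gamma$, the height of $\rho_i(\gamma)$ is $O(1+|\gamma|)$.
\end{prop}

\begin{pf}
Only the finitely many places of $K$ dividing $N\infty$ contribute to the height. Fix such a place $v$, and let $f(\gamma)$ be the logarithm of the operator norm of $\rho_i(\gamma)$ for the sup norm on $K_v^2$. We have $f(\gamma\gamma')\leq f(\gamma)+f(\gamma')$, and we must show that $f(\gamma)\leq O(1+|\gamma|)$. As $\Gamma'$ has finite index, we may assume that $\gamma\in\Gamma'$.

\smallskip
{\bf First step:} {\it on the stabilizer of a given horoball, we have $f(p)\leq |p|+O(1)$.}

Write $p=p_1^{k_1}p_2^{k_2}$ in a basis of this stabilizer, omitting $p_2$ if the rank is one, and let $k$ be the largest of the $|k_j|$. Up to sign, $\rho_i(p_j)$ has the form $1+n_j$ with $n_j^2=0$, and $(1+n_j)^{k_j}=1+k_jn_j$. Hence $f(p)\leq 2\log(1+k)+O(1)$. On the other hand, $p$ acts on the horosphere through $o$ with the same center as a Euclidean translation, of length $e(p)\geq ck$ for some constant $c>0$. Thus
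$$|p|=2\,\mathrm{arcsinh}(e(p)/2)\geq 2\log(1+k)-O(1).$$

\smallskip
{\bf Second step:} {\it let $x,x'\in\CC_0$ and $g,g'\in\Gamma'$ satisfy $d(x,go)\leq r$ and $d(x',g'o)\leq r$. Assume that $d(x,x')\leq1$, or that $x$ and $x'$ lie on the boundary of the same horoball. Then $f(g^{-1}g')\leq d(x,x')+O(1)$.}

Note that $|g^{-1}g'|\leq d(x,x')+2r$. In the first case, $g^{-1}g'$ lies therefore in a fixed finite set. In the second case, let $\mathcal H$ be the horoball in question. Both $\mathcal H_1=g^{-1}\mathcal H$ and $\mathcal H_2=g'^{-1}\mathcal H$ belong to the finite set of horoballs at distance at most $r$ from $o$. For each $\Gamma'$-equivalent pair $(\mathcal H_1,\mathcal H_2)$ in this finite set, choose once and for all $u\in\Gamma'$ with $u\mathcal H_2=\mathcal H_1$. Then $g^{-1}g'=pu$ where $p$ stabilizes $\mathcal H_1$, and the first step applies.

\smallskip
{\bf Third step:} {\it conclusion.}

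The segment $[o,\gamma o]$ lies in $\CC$. We subdivide it by points $x_0=o,x_1,\dots,x_q=\gamma o$ of $\CC_0$, as follows. If $x_j\neq\gamma o$ has been defined, let $x$ be the point of the segment one unit further, or $\gamma o$ if this comes first. If $x\in\CC_0$, set $x_{j+1}=x$. Otherwise $x$ lies in a horoball, and we let $x_{j+1}$ and $x_{j+2}$ be the points where the segment enters and leaves it. Then $q\leq 2(1+|\gamma|)$, and the second step applies to any two consecutive points. Choose $g_j\in\Gamma'$ with $d(x_j,g_jo)\leq r$, taking $g_0=1$ and $g_q=\gamma$. We get
$$f(\gamma)\leq\sum_{j<q}f(g_j^{-1}g_{j+1})\leq|\gamma|+O(q),$$
which is the required bound.
\end{pf}

\section{Products of a given length}\label{products}

\subsection{Introduction}

Let $A$ and $B$ be two finite subsets of $\Gamma$, and join $a\in A$ to $b\in B$ when $ab$ has length $\ell$. We want to bound the number of edges of this bipartite graph. We shall cut it into a small number of subgraphs, in each of which two vertices of $A$ have few common neighbors. The argument of K\H ov\'ari, S\'os and Tur\'an (\cite{KST}) then applies.

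\subsection{From lengths to traces}

In dimension $3$, the length of an element does not determine its trace. The following lemma shows that it leaves few choices.

\begin{lemma}\label{fewtraces}
Let $\ell>0$ and $R\geq 3$. When $\gamma$ runs over the loxodromic elements of $\Gamma$ such that $\ell(\gamma)=\ell$ and $|\gamma|\leq R$, the trace of $\rho_1(\gamma)$ takes at most $\exp(O(R/\log R))$ values, uniformly in $\ell$.
\end{lemma}

\begin{pf}
Set $\lambda_i=\lambda(\rho_i(\gamma))$ and $t_i=\lambda_i+\lambda_i^{-1}\in\OO$. By Proposition~\ref{special} (iii), $\mu=\lambda_1\lambda_2$ does not depend on $\gamma$. We have $|\mu|>1$, and $L=K(\mu)$ has degree at most $4$ over $K$. The identity
$$t_1-\mu t_2=\lambda_1^{-1}(1-\mu^2)$$
shows that $\lambda_1\in L$. Being a root of $X^2-t_1X+1$, it is a unit of $\OO_L[1/N]$, and its height is $O(R)$ by Proposition~\ref{heights}. We conclude by Lemma~\ref{divisors} applied to $\Delta=1$.
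\end{pf}

\subsection{Pairs of elements with the same trace}

\begin{lemma}\label{pairs}
Let $t\in\C\setminus[-2,2]$ and $H\geq3$. Let $w\in\rho_1(\Gamma)$ be of height at most $H$, with $w\neq1$ and $\tr w\neq-2$. Then the number of $g\in\rho_1(\Gamma)$ of height at most $H$ such that $\tr g=\tr wg=t$ is at most $\exp(O(H/\log H))$, uniformly in $t$ and $w$.
\end{lemma}

\begin{pf}
We claim that at most one such $g$ has a common eigenvector with $w$. Indeed, $g$ and $wg$ are then loxodromic elements of the discrete group $\rho_1(\Gamma)$ with a common eigenline, so they are simultaneously diagonalizable. As they have the same trace, $wg=g^{\pm1}$. Since $w\neq 1$, we get $g^2=w^{-1}$, and the Cayley--Hamilton identity gives $g=(1+w^{-1})/t$. This proves the claim.

If $\tr w=2$, choose a basis in which $w=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The equality $\tr wg=\tr g$ says that $g$ is upper triangular, so there is at most one solution by the claim. If $\tr w\neq2$, the solutions which are not covered by the claim are counted by Proposition~\ref{twotraces}.
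\end{pf}

\subsection{The main estimate}

\begin{theorem}\label{incidence}
There is a constant $C=C(\Gamma)$ with the following property. Let $R\geq3$, and let $A$ and $B$ be subsets of $\{\gamma\in\Gamma,\ |\gamma|\leq R\}$. Then for any $\ell>0$, the number of pairs $(a,b)\in A\times B$ such that $ab$ is loxodromic of length $\ell$ is at most
$$e^{CR/\log R}\,\big(\#A\,(\#B)^{1/2}+\#B\big).$$
\end{theorem}

\begin{pf}
By Lemma~\ref{fewtraces}, applied with $2R$, and by Proposition~\ref{special} (ii), it is enough to prove the same bound for the number $I$ of pairs such that $\tr\rho_1(ab)=t$, uniformly in $t\in\C\setminus[-2,2]$.

Fix a maximal ideal $\mathfrak p$ of $\OO$. As $\SL_2(\OO/\mathfrak p)$ is finite, we may cut $A$ into a bounded number of parts, and so assume that $\rho_1$ is constant modulo $\mathfrak p$ on $A$. Let $a\neq a'$ be in $A$, and set $w=\rho_1(a'a^{-1})$. Then $w\neq1$ as $\rho_1$ is injective. Moreover $\tr w\equiv2\bmod\mathfrak p$, so $\tr w\neq-2$ as $2$ is invertible in $\OO$. If $b\in B$ satisfies
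\begin{equation}\label{common}
\tr\rho_1(ab)=\tr\rho_1(a'b)=t,
\end{equation}
then $g=\rho_1(ab)$ satisfies $\tr g=\tr wg=t$, and $g$ determines $b$. The heights of $w$ and $g$ are $O(R)$ by Proposition~\ref{heights}. By Lemma~\ref{pairs}, the number of solutions $b$ of (\ref{common}) is therefore at most some $E=\exp(O(R/\log R))$, independent of $a$, $a'$ and $t$.

For $b\in B$, let $\nu(b)$ be the number of $a\in A$ such that $\tr\rho_1(ab)=t$. We have
$$\sum_{b\in B}\nu(b)=I,\qquad \sum_{b\in B}\nu(b)(\nu(b)-1)\leq E\,(\#A)^2.$$
The Cauchy--Schwarz inequality gives $I^2\leq\#B\,(I+E(\#A)^2)$, whence
$$I\leq\#B+\#A\,(E\,\#B)^{1/2}.$$
This proves the theorem.
\end{pf}

\section{Multiplicities in the length spectrum}

\subsection{Statement of the theorems}

We keep the notations of \S\ref{notations}. By a {\it closed geodesic} we mean a conjugacy class of loxodromic elements of $\Gamma/\{\pm1\}$, so closed geodesics are oriented and need not be primitive. We denote by $m(\ell)$ the number of those of length $\ell$.

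For $n\in\{2,3\}$, let us say that $\Gamma$ is a {\it lattice of dimension $n$} if it preserves a totally geodesic subspace $\HH^n\subset\HH^3$ and acts on it with finite covolume. Such a group is geometrically finite, and $\CC=\HH^n$. The full isometry group of $\HH^2$ is the subgroup $\PGL_2(\R)$ of $\PSL_2(\C)$, so the case $n=2$ covers all the hyperbolic surfaces and $2$-orbifolds of finite area, orientable or not.

\begin{theorem}\label{main}
Let $\Gamma$ be a lattice of dimension $n\in\{2,3\}$. There is a constant $C=C(\Gamma)$ such that for all $\ell\geq3$,
$$m(\ell)\leq\exp\Big(\frac23(n-1)\ell+C\frac{\ell}{\log\ell}\Big).$$
\end{theorem}

\begin{theorem}\label{entropy}
Let $\Gamma$ be as in \S\ref{thegroup}, with $\Gamma/\{\pm1\}$ torsion free, and let $M=\Gamma\backslash\HH^3$. Let $\Omega$ be a nonempty compact subset of the unit tangent bundle of $M$ which is invariant by the geodesic flow, and let $h$ be the topological entropy of the flow on $\Omega$. Then for each $\eps>0$, the number of closed geodesics of length $\ell$ whose tangent vectors lie in $\Omega$ is $O_{\Omega,\eps}(e^{(2h/3+\eps)\ell})$.
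\end{theorem}

When $\Gamma$ is convex cocompact, the nonwandering set of the flow is compact and carries all the closed geodesics. Its topological entropy is the Hausdorff dimension of the limit set (\cite{Sul}). We get the following corollary.

\begin{cor}\label{convex}
On an orientable convex cocompact hyperbolic surface or $3$-manifold whose limit set has Hausdorff dimension $\delta>0$, we have $m(\ell)=O_\eps(e^{(2\delta/3+\eps)\ell})$ for each $\eps>0$.
\end{cor}

\subsection{Outline of the proofs}

We cut each closed geodesic of length $\ell$ into an arc of length $\ell/3$ and an arc of length $2\ell/3$. This writes one of its representatives as a product $ab$, where $a$ and $b$ lie in sets $A$ and $B$ which do not depend on the geodesic, and we apply Theorem~\ref{incidence}. In Theorem~\ref{main}, the point where we cut may lie deep in a cusp, far from the orbit of $o$. We shall deal with this by allowing $O(\ell)$ base points instead of one.

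\subsection{Proof of Theorem~\ref{main}}

Let $\Gamma$ be a lattice of dimension $n$.

\begin{lemma}\label{basepoints}
There is a constant $r'$ with the following property. For each $t\geq1$, there is a set $Z(t)\subset\HH^n$ of $O(t)$ points, all at distance at most $t+r'$ from $o$, such that any $x\in\HH^n$ with $d(o,x)\leq t$ is at distance at most $r'$ from $\Gamma Z(t)$.
\end{lemma}

\begin{pf}
Let $\mathcal H_1,\dots,\mathcal H_k$ represent the $\Gamma'$-orbits of horoballs. For each $i$, let $c_i:[0,\infty)\rightarrow\HH^n$ be a unit speed geodesic ray going from a point of $\partial\mathcal H_i$ to the center of $\mathcal H_i$. We take for $Z(t)$ the set made of $o$ and of the points $c_i(j)$, where $j$ is an integer with $0\leq j\leq t$.

Let $x\in\HH^n$ satisfy $d(o,x)\leq t$. If $x\in\CC_0$, it is at distance at most $r$ from $\Gamma o$. Otherwise $x$ lies in a horoball, at some distance $s$ from its boundary, and $s\leq t$ since $o\in\CC_0$. The stabilizer of $\mathcal H_i$ acts cocompactly on $\partial\mathcal H_i\cap\HH^n$, and distances along horospheres decrease when we go towards the center. So some $\Gamma'$-translate of $x$ is at bounded distance from some $c_i(s)$, hence from $c_i(\lfloor s\rfloor)$.
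\end{pf}

Recall that for a fixed $\eta>0$, an $\eta$-separated subset of $\HH^n$ has $O(e^{(n-1)t})$ points in any ball of radius $t$, as we see by comparing volumes. This applies to the orbit $\Gamma o$, and the stabilizer of $o$ is finite.

Let $\ell\geq 3$ and $t=\ell/3+r$. Choose a maximal $1$-separated subset $Y$ of the closed ball of $\HH^n$ with center $o$ and radius $t$. For each $y\in Y$, choose $a_y\in\Gamma$ and $z_y\in Z(t)$ such that $d(y,a_yz_y)\leq r'$. We set
\begin{align*}
A&=\{a_y,\ y\in Y\},\\
B&=\{b\in\Gamma,\ d(z,bo)\leq 2\ell/3+r+r'+1\text{ for some }z\in Z(t)\}.
\end{align*}
By the previous paragraph,
$$\#A=O\big(e^{(n-1)\ell/3}\big),\qquad \#B=O\big(\ell\, e^{2(n-1)\ell/3}\big).$$
Moreover, the triangle inequality gives $|g|\leq\ell+O(1)$ for all $g\in A\cup B$.

We claim that each closed geodesic of length $\ell$ has a representative in $AB$. The axis of a representative $\gamma$ lies in $\HH^n$. It is not contained in a horoball, and it is connected, so it meets $\CC_0$. After conjugating $\gamma$, we may thus assume that its axis contains a point $p$ with $d(o,p)\leq r$. Let $q$ be the point of $[p,\gamma p]$ at distance $\ell/3$ from $p$. As $d(o,q)\leq t$, there is a $y\in Y$ with $d(y,q)\leq1$. The element $b=a_y^{-1}\gamma$ satisfies
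\begin{align*}
d(z_y,bo)&=d(a_yz_y,\gamma o)\\
&\leq d(a_yz_y,y)+d(y,q)+d(q,\gamma p)+d(\gamma p,\gamma o)\\
&\leq r'+1+2\ell/3+r.
\end{align*}
Hence $b\in B$, which proves the claim.

It follows that $m(\ell)$ is at most the number of pairs $(a,b)\in A\times B$ such that $ab$ is loxodromic of length $\ell$. Both $\#A\,(\#B)^{1/2}$ and $\#B$ are $O(\ell\, e^{2(n-1)\ell/3})$, so Theorem~\ref{incidence}, applied with $R=\ell+O(1)$, gives the result.\hfill$\Box$

\subsection{Proof of Theorem~\ref{entropy}}

Let us call {\it $\Omega$-geodesic} a unit speed geodesic $c:\R\rightarrow\HH^3$ whose projection to $M$ has its tangent vectors in $\Omega$. As $\Omega$ is compact, there is a number $r_\Omega$ such that any point of an $\Omega$-geodesic is at distance at most $r_\Omega$ from $\Gamma o$. For $t>0$, let $W(t)$ be the set of $g\in\Gamma$ for which there is an $\Omega$-geodesic $c$ with
$$d(c(0),o)\leq r_\Omega\quad\text{and}\quad d(c(t),go)\leq r_\Omega.$$
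Such a $g$ satisfies $|g|\leq t+2r_\Omega$.

\begin{lemma}\label{windows}
For each $\eps>0$, we have $\#W(t)=O_{\Omega,\eps}(e^{(h+\eps)t})$.
\end{lemma}

\begin{pf}
Fix $\eta\in(0,1)$ smaller than half the injectivity radius of $M$ at every point of the projection of $\Omega$. By the definition of the entropy in terms of spanning sets, there is a family of $O_{\Omega,\eps}(e^{(h+\eps)t})$ geodesic segments $[0,t]\rightarrow M$, tangent to $\Omega$, such that the projection of any $\Omega$-geodesic stays within $\eta$ of one of them on $[0,t]$.

Let $g\in W(t)$, and let $c$ be as in the definition of $W(t)$. By the choice of $\eta$, some segment of the family has a lift $c'$ which stays within $\eta$ of $c$ on $[0,t]$. Then $d(c'(0),o)\leq r_\Omega+1$ and $d(c'(t),go)\leq r_\Omega+1$. As $\Gamma$ acts properly, the first inequality leaves a bounded number of lifts $c'$ for each segment. The second one leaves a bounded number of elements $g$ for each $c'$.
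\end{pf}

Let $\gamma$ be a loxodromic element of length $\ell$ whose axis is an $\Omega$-geodesic $c$, with $\gamma c(0)=c(\ell)$. After a conjugation, we may assume that $d(c(0),o)\leq r_\Omega$. Choose $a\in\Gamma$ with $d(c(\ell/3),ao)\leq r_\Omega$. Then $a\in W(\ell/3)$, and the geodesic $s\mapsto a^{-1}c(\ell/3+s)$ shows that $a^{-1}\gamma\in W(2\ell/3)$. The theorem now follows from Lemma~\ref{windows} and from Theorem~\ref{incidence}, applied to $A=W(\ell/3)$ and $B=W(2\ell/3)$.\hfill$\Box$

\subsection{Complements and open questions}

\subsubsection{Words with the same character}

The coincidences of Horowitz and Randol come from non-conjugate elements of a free group which have the same trace in every representation to $\SL_2(\C)$. Theorem~\ref{incidence} also bounds their number in terms of word length.

\begin{cor}
Let $F$ be the free group of rank $k\geq2$, let $u\in F$, and let $L\geq3$ be an integer. The number of reduced words of length at most $L$ which have the same trace as $u$ in every representation $F\rightarrow\SL_2(\C)$ is at most $(2k-1)^{2L/3}\exp(O_k(L/\log L))$.
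\end{cor}

\begin{pf}
Embed $F$ in $\SL_2(\C)$ as a Schottky group, and take $\Gamma=\pm F$. All the nontrivial elements of $F$ are loxodromic, so we may assume that $u\neq1$, and the words to be counted have length $\ell(u)$ as isometries. Apply Theorem~\ref{incidence} to the sets $A$ and $B$ of reduced words with at most $\lceil L/3\rceil$ and $\lfloor 2L/3\rfloor$ letters respectively, and to $R=O_k(L)$.
\end{pf}

\subsubsection{The remaining gap}

Let $\theta$ be the infimum of the numbers $\theta'$ such that $m(\ell)=O(e^{\theta'\ell})$ on each hyperbolic surface of finite area. Theorem~\ref{main} and the arithmetic surfaces give
$$1/2\leq\theta\leq2/3.$$
Nothing is gained by cutting the geodesics at another place. If the first arc has length $\alpha\ell$, Theorem~\ref{incidence} gives the exponent $\max((1+\alpha)/2,\,1-\alpha)$, which is smallest for $\alpha=1/3$.

\smallskip
{\bf Question:} Is $\theta$ equal to $1/2$?
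\smallskip

Note finally that the divisor bound requires the lengths to be exactly equal. We do not know whether a bound with the exponent $2/3$ still holds for the number of closed geodesics whose length lies in $[\ell,\ell+e^{-\ell/3}]$.

\end{document}
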